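\documentclass[11pt]{article}
\usepackage{amsthm,amsmath,amssymb,geometry,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{ques}[theorem]{Question}
\newenvironment{poc}{\begin{proof}[Proof of the claim]}{\end{proof}}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb F}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\ii}{\mathrm i}
\newcommand{\cP}{\mathcal P}
\newcommand{\cK}{\mathcal K}
\newcommand{\cW}{\mathcal W}
\DeclareMathOperator{\rank}{rank}

\title{Kusner's problem for subspaces of $L_p$:\\ Sharp exponents and polynomial bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kusner's problem asks for the largest number of equidistant points in $\ell_p^n$. Ge, Xu and Zhou recently bounded this number by $(2k+1)n+1$ for $p\in[4k+2,4k+4]$, and by $O_p(n\log n)$ for all other finite $p\ge1$. We study the coordinate-free problem, which asks for the largest size $E_p(n)$ of an equilateral set in any $n$-dimensional subspace of $L_p$. We prove the following.
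\begin{enumerate}
\item[(1)] For every $k\ge0$ and $p\in[4k+2,4k+4]$ we have $E_p(n)=n^{2k+1+o(1)}$. This determines the exponent for every even $p$.
\item[(2)] $E_p(n)$ is bounded by a polynomial in $n$ for every $1\le p<\infty$, and it is $n^{1+o(1)}$ if and only if $2\le p\le4$. It jumps from $n+1$ at $p=4$ to at least $n^{2-o(1)}$ at every $p>4$. Some $n$-dimensional subspaces of $L_1$ contain $n^{1+\delta}$ equidistant points, for an absolute $\delta>0$.
\end{enumerate}
\end{abstract}

\section{Introduction}

The \emph{equilateral number} $e(X)$ of a normed space $X$ is the largest number of points of $X$ whose pairwise distances are all equal. Petty~\cite{Petty} proved that $e(X)\le2^n$ in dimension $n$, and exponential growth occurs even for norms arbitrarily close to the Euclidean one~\cite{FLM,Survey}. In $\ell_p^n$ with $p<\infty$, equilateral sets are far smaller. We ask how much of this is due to the geometry of $L_p$, and how much to the presence of only $n$ coordinates.

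\subsection{From Kusner's conjecture to subspaces of $L_p$}

Kusner~\cite{Guy} conjectured that $e(\ell_1^n)=2n$ and that $e(\ell_p^n)=n+1$ for $1<p<\infty$. Swanepoel~\cite{Swanepoel} proved the second statement for $p=4$ and disproved it for $1<p<2$. Ge, Xu and Zhou~\cite{GXZ} proved it for $2\le p\le4$. It fails for $p=5$ by work of Chalmers~\cite{Chalmers}, and for all $p>4$ by work of Xiong~\cite{Xiong}; see also~\cite{CZ}.

The order of growth is nevertheless close to linear. Alon and Pudl\'ak~\cite{AP} obtained the bound $O_p(n\log n)$ for odd integers $p$, and Konyagin obtained it for $1<p<2$ (see~\cite[Section~1.1]{GXZ}). Ge, Xu and Zhou extended it to all finite $p\ge1$, and showed that
\begin{equation}\label{eq:GXZ}
e(\ell_p^n)\le(2k+1)n+1\qquad\text{for }p\in[4k+2,4k+4].
\end{equation}

These upper bounds assign a small rank to each coordinate and then sum over the coordinates. A general subspace of $L_p$ has no such decomposition. For $1\le p<\infty$, define
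\[
E_p(n):=\max\{e(X):X\subseteq L_p[0,1],\ \dim X=n\},
\]
with real scalars. Equivalently, $E_p(n)$ is the largest size of an equilateral subset of $L_p$ whose affine hull has dimension at most $n$. The spaces in question include the $\ell_p$-sums of Euclidean spaces studied in~\cite{CGTX} and, for $p=1$, all norms whose dual ball is a zonoid. Each of them embeds almost isometrically into some $\ell_p^N$ with $N$ polynomial in $n$~\cite{BLM}. This gives no direct bound, because $e(X)$ is not stable under small distortions.

Our main result determines the growth exponent of $E_p(n)$ on all the intervals in~\eqref{eq:GXZ}. The coefficient $2k+1$ becomes an exponent.

\begin{theorem}\label{thm:main}
Let $k\ge0$ be an integer and let $p\in[4k+2,4k+4]$. For every $\varepsilon>0$ there is $c=c(p,\varepsilon)>0$ such that, for all $n\ge1$,
\[
c\,n^{2k+1-\varepsilon}\le E_p(n)\le\binom{n+2k+1}{2k+1}.
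\]
\end{theorem}

In particular, the exponent is $p/2$ when $p\equiv2\pmod4$, and $p/2-1$ when $p\equiv0\pmod 4$. The upper bound follows quickly from a sign lemma in~\cite{GXZ}, and the substance of the theorem is the construction. We claim no novelty for $k=0$. Chalmers has also studied subspaces of $L_p$, from the side of Petty's conjectured lower bound $e(X)\ge n+1$; see the introduction of~\cite{Chalmers}.

\subsection{The complementary intervals}

For the remaining values of $p$ the sign lemma points in the wrong direction, and we know of no earlier polynomial upper bound. We prove polynomial bounds on both sides.

\begin{theorem}\label{thm:large}
Let $k\ge1$ be an integer and let $p\in(4k,4k+2)$. For every $\varepsilon>0$ there are $c=c(p,\varepsilon)>0$ and $C_p>0$ such that, for all $n\ge1$,
\[
c\,n^{2k-\varepsilon}\le E_p(n)\le C_p\,n^{2k+1+p/2}.
\]
\end{theorem}

\begin{theorem}\label{thm:small}
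Let $1\le p<2$. There are $\delta_p,c_p,C_p>0$ such that, for all $n\ge1$,
\[
c_p\,n^{1+\delta_p}\le E_p(n)\le C_p\,n^{2/p}.
\]
\end{theorem}

Thus the Alon--Pudl\'ak bound for $\ell_1^n$ fails by a power of $n$ for subspaces of $L_1$. Since $e(\ell_p^n)\ge n+1$, the three theorems give a dichotomy.

\begin{cor}
Let $1\le p<\infty$. If $2\le p\le4$, then $E_p(n)=n+1$ for all $n$. Otherwise $E_p(n)$ grows at least like a power of $n$ with exponent greater than $1$.
\end{cor}

\section{The sharp exponent for $p\in[4k+2,4k+4]$}\label{sec:main}

We begin with some notation. For points $x_1,\dots,x_m$ of an $n$-dimensional space $X$, let $\cP_d\subseteq\R^m$ consist of the vectors $(F(x_i))_{i=1}^m$, where $F$ is a polynomial of degree at most $d$ on $X$. Then $\dim\cP_d\le\binom{n+d}{d}$. Put
\[
K(a,b):=\tfrac12\bigl(|a|^p+|b|^p-|a-b|^p\bigr).
\]
Let $\Omega$ be a finite vector space over $\F_2$, with characters $\chi_A$, and let $\phi:\Omega\to\R$. With $Y,Y'$ independent and uniform in $\Omega$, define
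\[
w_\phi(A):=\E\,\chi_A(Y)\chi_A(Y')K(\phi(Y),\phi(Y')).
\]
These are the Fourier coefficients of $Z\mapsto\E K(\phi(Y),\phi(Y+Z))$. Hence
\begin{equation}\label{eq:fourier}
\sum_Aw_\phi(A)=\E|\phi|^p,\qquad
\E|\phi(Y)-\phi(Y+Z)|^p=2\sum_Aw_\phi(A)\bigl(1-\chi_A(Z)\bigr).
\end{equation}
If $\phi$ takes only the values $\pm1$, then $w_\phi(A)=2^{p-2}\widehat\phi(A)^2$ for $A\ne0$, where $\widehat\phi(A)=\E\chi_A\phi$.

In this section $q$ is a power of $2$ and $\Omega$ is a space of matrices over $\F_q$. Its characters are
\[
\chi_A(Y)=(-1)^{\operatorname{Tr}(\sum_{i,j}A_{ij}Y_{ij})},
\]
where $\operatorname{Tr}:\F_q\to\F_2$ is the trace. This is the bilinear forms scheme of Delsarte~\cite{Delsarte}.

\begin{defn}
An \emph{$h$-pattern} is a function $\phi:\F_q^{h\times s}\to\R$, for some $s\ge1$. Its \emph{degree} is the largest rank of a matrix $A$ with $\widehat\phi(A)\ne0$. Its \emph{profile} is the vector $t(\phi)\in\R^h$ given by
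\[
t_j(\phi):=\sum_{\rank A=j}w_\phi(A)\qquad(1\le j\le h).
\]
We write $\cK_q(h,D)$ for the convex cone generated by the profiles of the $h$-patterns of degree at most $D$.
\end{defn}

Adding rows on which a pattern does not depend preserves its degree and pads its profile with zeros. So $\cK_q(h,D)\subseteq\cK_q(h',D)$ for $h\le h'$. We write $e_1,\dots,e_h$ for the standard basis of $\R^h$.

\subsection{Useful tools}

The first tool is the identity behind~\cite[Lemma~2.8]{GXZ}. It belongs to the classical theory of conditionally positive definite functions~\cite{Micchelli}.

\begin{lemma}\label{lem:integral}
Let $d\ge0$ be an integer and let $2d<p<2d+2$. There is $\gamma=\gamma(p)>0$ such that, whenever $c,f\in\R^m$ satisfy $\sum_ic_if_i^{\,j}=0$ for $0\le j\le d$,
\[
\sum_{i,j}c_ic_j|f_i-f_j|^p=(-1)^{d+1}\gamma\int_0^\infty\Bigl|\sum_jc_je^{\ii\xi f_j}\Bigr|^2\frac{d\xi}{\xi^{1+p}}.
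\]
\end{lemma}

The next lemma reduces the construction to a question about a cone of fixed dimension.

\begin{lemma}\label{lem:cone}
If $e_h\in\cK_q(h,D)$, then $E_p(n)\ge c\,n^{h/D}$ for all $n$, where $c>0$ depends only on $q,h,D$.
\end{lemma}

Our main tool says that, for large $q$, this cone is almost a half-space.

\begin{theorem}\label{thm:half}
Let $p>4$, and let $v$ be an integer with $1\le v<p/2$. There is an integer $r=r(p,v)\ge2$ with the following property. Let $d\ge1$ and $h=r+vd$. If $t\in\R^h$ satisfies $\sum_jt_j>0$, then $t\in\cK_q(h,r+d)$ for all sufficiently large $q$.
\end{theorem}

The left endpoint $p=4k+2$ needs one more pattern.

\begin{lemma}\label{lem:end}
Let $p=4k+2$ with $k\ge1$, let $d\ge2$, and put $h=(2k+1)d$. There are $\tau>0$ and a vector $t'$ supported on $\{1,\dots,2kd+1\}$, with $\sum_jt'_j<0$, such that $t'+\tau e_h\in\cK_q(h,d+1)$ for every $q$.
\end{lemma}

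\subsection{Sketch of the proof}

The points will be the $q^{h\ell}$ matrices of size $h\times\ell$, with $\ell\to\infty$. We may use any number of coordinates, but each must be a combination of characters of rank at most $D$. This keeps the dimension of the span at $O(q^{D\ell})$. The set is equilateral when the profiles cancel exactly at all ranks below $h$.

To produce the cancellation we use patterns with two parts: a sparse set of values of order $1$, and a larger set of values of a small order $a$. A rank-metric code lets us choose these sets so that their interaction moves mass between two consecutive ranks, with a large gain $\kappa$. If the two parts have comparable $p$-th moments, then $\kappa$ is about $a^{-p/2}$.

Now expand the interaction in powers of $a$. The term of order $u$ has size $\kappa a^u$, so it overwhelms the $p$-th moment of the pattern as long as $u<p/2$. It involves the $u$-th power of a function of degree $d$, so it reaches ranks up to about $ud$. Thus mass can be moved almost freely among the ranks up to about $vd$, using only patterns of degree about $d$. We carry this out in dual form, by showing that a linear functional which is nonnegative on all profiles has almost constant coefficients.

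\subsection{Proof of Theorem~\ref{thm:main} and of the lower bound in Theorem~\ref{thm:large}}

We first prove the upper bound. Let $x_1,\dots,x_m$ have pairwise distances $1$ in an $n$-dimensional subspace $X\subseteq L_p$. If $m>\binom{n+2k+1}{2k+1}$, choose a nonzero $c\in\R^m$ orthogonal to $\cP_{2k+1}$. Fix representatives of a basis of $X$, so that $x\mapsto x(\theta)$ is linear on $X$ for each $\theta\in[0,1]$. Lemma~\ref{lem:integral} with $d=2k+1$ gives
\[
\sum_{i,j}c_ic_j|x_i(\theta)-x_j(\theta)|^p\ge0.
\]
At the two endpoints of the interval this follows by continuity in the exponent. Integrating over $\theta$ and using $\sum_ic_i=0$, we obtain $-\sum_ic_i^2\ge0$, a contradiction.

We turn to the lower bounds. For $2\le p\le4$ we have $E_p(n)\ge e(\ell_p^n)\ge n+1$. Let $p>4$, and let $v$ be the largest integer smaller than $p/2$. Theorem~\ref{thm:half} with $t=e_h$ and Lemma~\ref{lem:cone} give
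\[
E_p(n)\ge c\,n^{(r+vd)/(r+d)}
\]
for every fixed $d$. The exponent tends to $v$ as $d\to\infty$. Since $v=2k$ on $(4k,4k+2)$ and $v=2k+1$ on $(4k+2,4k+4]$, only the case $p=4k+2$ with $k\ge1$ remains.

In that case take $v=2k$, $d>r$ and $h=(2k+1)d$. Let $t'$ and $\tau$ be as in Lemma~\ref{lem:end}. For large $q$, Theorem~\ref{thm:half} gives $-t'\in\cK_q(r+2kd,r+d)$. Adding $t'+\tau e_h$ shows that $e_h\in\cK_q(h,r+d)$. Lemma~\ref{lem:cone} now gives the exponent $(2k+1)d/(r+d)$, which tends to $2k+1$. \qed

\subsection{Proofs of the tools}

\subsubsection{Proof of Theorem~\ref{thm:half}}

We first construct the two sets. They come from the two-dimensional Delsarte--Gabidulin code~\cite{Delsarte,Gabidulin}.

\begin{lemma}\label{lem:code}
Let $r\ge2$, $q\ge4$ and $Q=q^r$. There are indicator functions $\sigma,\beta$ of disjoint subsets of $\F_q^{r\times r}$ with
\[
\E\sigma=Q^{-2},\qquad \E\beta\le2q^{2r-1}Q^{-2},
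\]
such that the numbers $b_j:=Q^2\sum_{\rank A=j}\widehat\sigma(A)\widehat\beta(A)$ vanish for $j\notin\{0,r-1,r\}$ and satisfy
\[
0\le b_0\le1,\qquad \kappa:=b_{r-1}\ge\tfrac12q^{r-1},\qquad b_r=-\kappa-b_0.
\]
\end{lemma}

\begin{proof}
Identify $\F_q^{r\times r}$ with the $\F_q$-linear maps of $\F_Q$. Let $\mathcal C$ be the additive group of maps $y\mapsto\xi y+\eta y^q$ with $\xi,\eta\in\F_Q$. If $(\xi,\eta)\ne0$, the map has at most $q$ roots, so its rank is $r-1$ or $r$. In particular $|\mathcal C|=Q^2$.

The rank is $r-1$ exactly when $\eta\neq0$ and $\xi/\eta$ is a nonzero $(q-1)$-th power. So the elements of rank $r-1$ are the nonzero elements of $g=(Q-1)/(q-1)$ lines $\mathcal L_1,\dots,\mathcal L_g$ through the origin of $\mathcal C\cong\F_Q^2$. Set
\[
\sigma:=Q^{-2}\sum_{A\in\mathcal C}\chi_A,\qquad
\beta:=\sum_{i=1}^g\Bigl(Q^{-1}\sum_{A\in\mathcal L_i}\chi_A-\sigma\Bigr).
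\]
Then $\sigma$ is the indicator of the annihilator $\mathcal C^\perp$. Any two of the lines generate $\mathcal C$, so the sets $\mathcal L_i^\perp\setminus\mathcal C^\perp$ are disjoint, and $\beta$ is the indicator of their union.

We have $b_j=\sum_{A\in\mathcal C,\ \rank A=j}\widehat\beta(A)$. Therefore
\[
b_0=\E\beta=\frac{g(Q-1)}{Q^2},\qquad
b_{r-1}=\frac{g(Q-1)(Q-g)}{Q^2},\qquad
\sum_jb_j=\beta(0)=0.
\]
The stated bounds follow from $q^{r-1}\le g\le2q^{r-1}$, $g\le Q/3$ and $Q\ge16$.
\end{proof}

\begin{lemma}\label{lem:differences}
Let $r\ge2$, $d\ge1$, $1\le v<p/2$ and $h\ge r+vd$, and let $q$ be sufficiently large. Suppose that $\omega\in[-1,1]^h$ satisfies $\langle\omega,t\rangle\ge0$ for all $t\in\cK_q(h,r+d)$. Then
\[
|\omega_{j+1}-\omega_j|\le C\,q^{-(r-1)+v(2r-1)/p}\qquad(r-1\le j<r+vd),
\]
where $C$ does not depend on $q$ or $\omega$.
\end{lemma}

\begin{proof}
All implicit constants below are independent of $q$ and $\omega$. Put $\omega_0:=0$ and
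\[
a:=q^{-(2r-1)/p},\qquad \Delta_J:=\omega_{r+J}-\omega_{r+J-1},\qquad u(J):=\max\{1,\lceil J/d\rceil\}.
\]
We prove by induction on $J\in\{0,\dots,vd\}$ that
\begin{equation}\label{eq:induction}
\kappa\,a^{u(J)}|\Delta_J|=O(1).
\end{equation}
This implies the lemma, since $u(J)\le v$ and $\kappa\ge q^{r-1}/2$.

\medskip\noindent\textbf{The pattern.}
Let $J\ge1$ and $u=u(J)$. Write $J=d_1+\dots+d_u$ with $1\le d_i\le d$. We work on $\F_q^{h\times h}$, and regard $\sigma,\beta$ as functions of the upper left $r\times r$ block.

Choose diagonal $0/1$ matrices $A_1,\dots,A_u$ of ranks $d_1,\dots,d_u$, whose supports are disjoint from each other and from that block. The characters $\chi_i:=\chi_{A_i}$ are independent uniform signs, and they are independent of the block. For $T\subseteq[u]$, put
\[
\chi_T:=\prod_{i\in T}\chi_i,\qquad A_T:=\sum_{i\in T}A_i,\qquad d_T:=\sum_{i\in T}d_i.
\]
Given signs $\varepsilon_1,\dots,\varepsilon_u$, define
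\[
U:=1+\frac1{2u}\sum_{i=1}^u\chi_i,\qquad V:=\sum_{i=1}^u\varepsilon_i\chi_i,\qquad \phi:=\sigma U+a\beta V.
\]
If $A$ is supported on the block, then $\rank(A+A_T)=\rank A+d_T$. In particular, $\phi$ has degree at most $r+d$.

\medskip\noindent\textbf{Its profile.}
Let a prime denote evaluation at $Y'$. The supports of $\sigma$ and $\beta$ are disjoint and $K(0,\cdot)=0$, so
\[
K(\phi,\phi')=\sigma\sigma'K(U,U')+a^p\beta\beta'K(V,V')+\sigma\beta'K(U,aV')+\beta\sigma'K(aV,U').
\]
Hence $w_\phi$ is supported on the matrices $A+A_T$ with $A$ supported on the block. By Parseval's identity, the first two terms contribute
\[
O(\E\sigma+a^p\E\beta)=O(Q^{-2})
\]
to $\sum_{A,T}|w_\phi(A+A_T)|$. Each of the last two terms contributes $\widehat\sigma(A)\widehat\beta(A)k_T$ to $w_\phi(A+A_T)$, where
\[
k_T:=\E\,\chi_T\chi_T'K(U,aV')=O(1).
\]
Lemma~\ref{lem:code} and the hypothesis on $\omega$ now give
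\begin{equation}\label{eq:pairing}
0\le Q^2\langle\omega,t(\phi)\rangle=-2\kappa\sum_{T\subseteq[u]}k_T\,\Delta_{d_T}+O(1).
\end{equation}

\medskip\noindent\textbf{The coefficients $k_T$.}
Since $\frac12\le U\le\frac32$ and $a\to0$, we have the uniformly convergent expansion
\[
K(U,aV')=\tfrac12a^p|V'|^p+\tfrac12\sum_{j\ge1}(-1)^{j-1}\binom pj a^jU^{p-j}(V')^j.
\]
The first term depends only on $Y'$, so it affects only $k_\emptyset$. Also $\E\chi_TV^j=0$ for $j<|T|$. It follows that
\begin{equation}\label{eq:kT}
k_T=O\bigl(a^{\max\{|T|,1\}}\bigr).
\end{equation}
For the full set, $\E\chi_{[u]}V^u=u!\prod_i\varepsilon_i$. Moreover, $\E\chi_{[u]}U^{p-u}$ is $(2u)^{-u}$ times an average of the $u$-th derivative of $y^{p-u}$ over points of $[\frac12,\frac32]$. This derivative is positive because $p>2u$. Therefore
\begin{equation}\label{eq:top}
k_{[u]}=c\,a^u\prod_i\varepsilon_i+O(a^{u+1}),
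\end{equation}
where $c\ne0$ depends only on $p$ and $u$.

\medskip\noindent\textbf{The induction.}
If $T\ne[u]$, then $d_T<J$ and $u(d_T)\le\max\{|T|,1\}$. By~\eqref{eq:kT} and the induction hypothesis, $\kappa k_T\Delta_{d_T}=O(1)$. So~\eqref{eq:pairing} gives $\kappa k_{[u]}\Delta_J\le O(1)$. By~\eqref{eq:top}, we can choose the signs $\varepsilon_i$ so that $k_{[u]}\Delta_J\ge0$. This proves~\eqref{eq:induction} for $J$.

For the base case $J=0$, take $\phi=\sigma\pm a\beta$. The same computation gives
\[
0\le-2\kappa K(1,\pm a)\Delta_0+O(1).
\]
Since $K(1,\pm a)=\pm\frac p2a+O(a^2)$, one of the two signs yields~\eqref{eq:induction}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:half}]
As $v<p/2$, we can fix $r\ge2$ with $v(2r-1)/p<r-1$. Suppose that $t\notin\cK_q(h,r+d)$ for arbitrarily large $q$. For each such $q$, separation gives a vector $\omega$ with $\max_j|\omega_j|=1$ that is nonnegative on the cone and satisfies $\langle\omega,t\rangle\le0$. This weak form of separation does not require the cone to be closed.

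By Lemma~\ref{lem:differences}, we have $\omega_{j+1}-\omega_j\to0$ for $r-1\le j<h$ as $q\to\infty$. Apply the lemma again, with $(2,r+d-2,1)$ in place of $(r,d,v)$. Since $-1+3/p<0$, the same conclusion holds for $1\le j<r+d$. Thus all the $\omega_j$ differ by $o(1)$.

A character of rank $1$ has profile $2^{p-2}e_1$, so $\omega_1\ge0$. The normalization then forces $\omega_j\to1$ for every $j$. Hence $\langle\omega,t\rangle\to\sum_jt_j>0$, a contradiction.
\end{proof}

\subsubsection{Proofs of the remaining lemmas}

\begin{proof}[Proof of Lemma~\ref{lem:integral}]
Let $R(y)=\cos y-\sum_{j=0}^d(-1)^jy^{2j}/(2j)!$. Then $(-1)^{d+1}R\ge0$, with $R(y)=O(y^{2d+2})$ near $0$ and $R(y)=O(y^{2d})$ at infinity. A change of variable gives
\[
|y|^p=(-1)^{d+1}\gamma\int_0^\infty R(\xi y)\,\xi^{-1-p}\,d\xi
\]
for some $\gamma>0$. Substitute $y=f_i-f_j$ and sum against $c_ic_j$. Every monomial in the polynomial part has degree at most $d$ in $f_i$ or in $f_j$, so that part vanishes. The cosine gives the stated square.
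\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:cone}]
After rescaling patterns, we may write $e_h=\sum_\phi t(\phi)$, a finite sum over $h$-patterns of degree at most $D$. Fix $\ell\ge1$. The points will be indexed by $x\in\F_q^{h\times\ell}$.

For each $\phi:\F_q^{h\times s}\to\R$ in the sum, and each triple
\[
(P,R,Y)\in\mathrm{GL}_h(\F_q)\times\F_q^{\ell\times s}\times\F_q^{h\times s},
\]
introduce the coordinate $x\mapsto N_\phi^{-1/p}\phi(Y+PxR)$, where $N_\phi$ is the number of triples. Let $z=x-x'\ne0$. By~\eqref{eq:fourier}, the $p$-th power of the distance between the points $x$ and $x'$ is
\[
2\sum_\phi\sum_Aw_\phi(A)\bigl(1-\E_{P,R}\,\chi_A(PzR)\bigr).
\]
The average over $R$ is $1$ if $z^{\mathsf T}P^{\mathsf T}A=0$, and $0$ otherwise. The column space of $P^{\mathsf T}A$ is a uniformly random subspace of dimension $j=\rank A$. So the average over $P$ and $R$ is a number $\pi_j(z)$ depending only on $j$ and $z$, with $\pi_0(z)=1$ and $\pi_h(z)=0$. The displayed expression is therefore
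\[
2\sum_{j=1}^h\bigl(1-\pi_j(z)\bigr)\sum_\phi t_j(\phi)=2.
\]
We have obtained $q^{h\ell}$ equidistant points in a finite-dimensional $\ell_p$ space, and hence in $L_p$.

As a function of $x$, each coordinate is a combination of characters $\chi_{P^{\mathsf T}AR^{\mathsf T}}$ of rank at most $D$. There are at most $q^{D(h+\ell)}$ matrices of size $h\times\ell$ and rank at most $D$. Row rank equals column rank, so the points span a space of at most this dimension. Take the largest $\ell$ with $q^{D(h+\ell)}\le n$. Small $n$ are covered by adjusting $c$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:end}]
Put $u=2k+1=p/2$, and work on $\F_q^{h\times(h+M)}$ with $M$ large. In the first $h$ columns, choose diagonal $0/1$ matrices $A_1,\dots,A_u$ of rank $d$ with disjoint supports. Define $\chi_i,\chi_T,A_T$ as before, and let $V=\sum_i\chi_i$.

Let $\sigma$ be the indicator that the last $M$ entries of the first row all have trace $0$. Then $\widehat\sigma$ equals $2^{-M}$ on the $2^M$ matrices with $0/1$ entries supported on these positions, and vanishes elsewhere. The pattern $\phi=\sigma V$ has degree at most $d+1$. For each such matrix $A$,
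\[
w_\phi(A+A_T)=2^{-2M}k_T,\qquad k_T:=\E\,\chi_T\chi_T'K(V,V'),
\]
and all other values of $w_\phi$ vanish. The rank of $A+A_T$ does not depend on $q$. It equals $h$ if $T=[u]$, and is at most $2kd+1$ otherwise. Thus $t(\phi)=t'+\tau e_h$ with $t'$ supported as required and $\tau=2^{-M}k_{[u]}$.

In the binomial expansion of $K(V,V')$, only the term $V^u(V')^u$ contributes to $k_{[u]}$. Since $u$ is odd,
\[
k_{[u]}=\tfrac12\binom{2u}{u}(u!)^2=\tfrac12(2u)!>0.
\]
The first identity in~\eqref{eq:fourier} gives
\[
2^M\sum_jt'_j=\E V^{2u}-\tfrac12(2u)!-2^{-M}k_\emptyset.
\]
It remains to check that $\E V^{2u}<\frac12(2u)!$, and then to take $M$ large.

We have $\E\cosh(2yV)=\cosh(2y)^u$. The Taylor coefficients of $\cosh(2y)$ lie in $[0,2]$ and sum to $\cosh2<4$. Comparing the coefficients of $y^{2u}$ gives
\[
\frac{4^u\,\E V^{2u}}{(2u)!}\le2(\cosh2)^{u-1}<2\cdot4^{u-1},
\]
as needed.
\end{proof}

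\section{A polynomial upper bound when $p\in(4k,4k+2)$}

We now prove the upper bounds in Theorems~\ref{thm:large} and~\ref{thm:small}.

\subsection{Sketch of the proof}

On the orthogonal complement of $\cP_{2k}$, Lemma~\ref{lem:integral} writes the identity matrix as a superposition of the curves $\xi\mapsto(e^{\ii\xi f_i})_i$, where $f$ is a linear functional evaluated at the points. Each curve starts in $\cP_{2k}$. Multiplication by $f$ maps $\cP_{2k}$ into $\cP_{2k+1}$, so a curve can leave $\cP_{2k}$ only by passing through $\cP_{2k+1}$. This space has polynomial dimension, which limits how much mass can escape.

To control the scales, we use a theorem of Lewis~\cite{Lewis}, in the form given in~\cite{LYZ}. Here $|x|$ denotes the Euclidean norm.

\begin{theorem}[Lewis]
Let $1\le p<\infty$. Every $n$-dimensional subspace of $L_p$ is isometric to $\R^n$ with a norm
\[
\|x\|^p=\int_{S^{n-1}}|\langle x,\theta\rangle|^p\,d\nu(\theta),
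\]
where the measure $\nu$ satisfies $\int\langle x,\theta\rangle^2\,d\nu(\theta)=|x|^2$ for all $x$.
\end{theorem}

Such a measure has total mass $n$. For $p<2$, we have $|x|^2\le|x|^{2-p}\|x\|^p$, so $|x|\le\|x\|$. For $p>2$, H\"older's inequality gives $|x|\le n^{1/2-1/p}\|x\|$.

\subsection{Proof of the upper bounds}

Let $x_1,\dots,x_m$ have pairwise distances $1$, with $x_1=0$. Then $|x_i|\le\rho$, where $\rho=1$ if $k=0$ and $\rho=n^{1/2-1/p}$ if $k\ge1$. In this proof, constants depend only on $p$.

Let $\Pi$ and $\Pi'$ be the orthogonal projections onto $\cP_{2k}$ and $\cP_{2k+1}\cap\cP_{2k}^\perp$, extended to $\mathbb C^m$. Put $W=I-\Pi$ and $N=\rank\Pi'\le Cn^{2k+1}$. For $\theta\in S^{n-1}$, let $f_i=\langle x_i,\theta\rangle$ and $u=u(\theta,\xi)=(e^{\ii\xi f_i})_{i=1}^m$. Define
\[
a(\xi):=\int\|Wu\|_2^2\,d\nu,\qquad b(\xi):=\int\|\Pi'u\|_2^2\,d\nu.
\]
For real $c\perp\cP_{2k}$, we have $\sum_{i,j}c_ic_j\|x_i-x_j\|^p=-\|c\|_2^2$. So Lemma~\ref{lem:integral} with $d=2k$ gives
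\[
\|c\|_2^2=\gamma\int_0^\infty\!\!\int|\langle c,u\rangle|^2\,d\nu\,\frac{d\xi}{\xi^{1+p}}.
\]
Summing over orthonormal bases of the ranges of $W$ and $\Pi'$, we obtain
\begin{equation}\label{eq:traces}
\gamma\int_0^\infty\frac{a(\xi)}{\xi^{1+p}}\,d\xi=m-\dim\cP_{2k},\qquad
\gamma\int_0^\infty\frac{b(\xi)}{\xi^{1+p}}\,d\xi=N.
\end{equation}

\begin{claim}\label{claim:escape}
Put $\Theta=m$ if $k=0$, and $\Theta=mn\rho^2$ if $k\ge1$. Then $a(\xi)\le C\sqrt{\Theta N}\,\xi^{1+p/2}$ for all $\xi>0$.
\end{claim}

\begin{poc}
Regard $f$ as a real diagonal matrix, so that $\partial_\xi u=\ii fu$. The number $\langle Wu,fWu\rangle$ is real, and $f\Pi u$ lies in the complex span of $\cP_{2k+1}$. Hence
\[
\partial_\xi\|Wu\|_2^2=2\operatorname{Re}\langle Wu,\ii f\Pi u\rangle=2\operatorname{Re}\langle\Pi'u,\ii f\Pi u\rangle\le2\|\Pi'u\|_2\|f\Pi u\|_2.
\]
Next, $\int\|f\Pi u\|_2^2\,d\nu\le\Theta$. For $k\ge1$, this follows from $|f_i|\le\rho$ and $\|u\|_2^2=m$. For $k=0$, the vector $\Pi u$ is constant with entries of modulus at most $1$, so the integral is at most $\sum_i|x_i|^2\le m$.

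Since $a(0)=0$, the Cauchy--Schwarz inequality and~\eqref{eq:traces} give
\[
a(\xi)\le2\sqrt\Theta\int_0^\xi\sqrt{b(\eta)}\,d\eta
\le2\sqrt\Theta\,\Bigl(\frac N\gamma\Bigr)^{1/2}\Bigl(\int_0^\xi\eta^{1+p}\,d\eta\Bigr)^{1/2}.\qedhere
\]
\end{poc}

Suppose that $k=0$. Use the claim for $\xi\le\xi_0$, and the trivial bound $a(\xi)\le mn$ for $\xi>\xi_0$. Then~\eqref{eq:traces} gives
\[
m-1\le C\sqrt{mn}\,\xi_0^{1-p/2}+Cmn\,\xi_0^{-p}.
\]
Choose $\xi_0=(2Cn)^{1/p}$. The last term is $m/2$, and we obtain $m\le C_pn^{2/p}$.

Suppose that $k\ge1$. The Taylor polynomial of $u$ of degree $2k$ in $\xi$ is annihilated by $W$, so
\[
a(\xi)\le\xi^{4k+2}\sum_i\int|f_i|^{4k+2}\,d\nu\le m\,\rho^{4k+2-p}\,\xi^{4k+2}.
\]
Use this for $\xi\le\xi_0$, and the claim for $\xi>\xi_0$. Then
\[
m-\dim\cP_{2k}\le Cm(\rho\xi_0)^{4k+2-p}+C\rho\sqrt{mnN}\,\xi_0^{1-p/2}.
\]
Choose $\xi_0=c/\rho$, with $c$ so small that the first term on the right is at most $m/2$. It follows that
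\[
m\le C\bigl(\dim\cP_{2k}+n\rho^pN\bigr)\le C_p\,n^{2k+1+p/2}.\tag*{\qed}
\]

\section{Lower bounds for $E_p(n)$ when $1\le p<2$}

\subsection{Sketch of the proof}

For $p<2$, a theorem of Schoenberg gives a map $\Phi$ from $\R$ to a Hilbert space with $K(a,b)=\langle\Phi(a),\Phi(b)\rangle$ and $\|\Phi(a)-\Phi(b)\|^2=|a-b|^p$. Thus
\begin{equation}\label{eq:psd}
w_f(\xi)=\bigl\|\E\,\chi_\xi\,\Phi(f)\bigr\|^2\ge0,
\end{equation}
and the cancellation of Section~\ref{sec:main} is not available.

Instead, we take a $\pm1$ function with flat spectrum on $m$ points, and change very few of its values so that most of its Fourier coefficients vanish. Such changes exist by the polynomial interpolation that Alman and Williams~\cite{AW} used to show that Hadamard matrices are not rigid; see also Dvir and Liu~\cite{DL}. The new values have size about $\sqrt m$. For $p<2$ they cost little, a feature that Malykhin~\cite{Malykhin} exploited for $L_p$-approximation of the Walsh system. We show that they barely change any value of $w_f$, and then remove the error exactly by duality.

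\subsection{Proof of the lower bound in Theorem~\ref{thm:small}}

Fix a small $\varepsilon=\varepsilon(p)>0$. Let $d$ be a large even integer, and let $s$ be an even integer with $\varepsilon d\le s\le\varepsilon d+2$. Put
\[
m:=2^d,\qquad B:=(ed/s)^{2s},\qquad \cW:=\Bigl\{\frac{d-s}2+1,\dots,\frac{d+s}2\Bigr\}.
\]
Both $2^s$ and $\sum_{j\le2s}\binom dj$ are at most $B$. Since $\log B=O(\varepsilon\log(1/\varepsilon))\,d$, we may assume that
\begin{equation}\label{eq:eps}
72B^9<m^{(2-p)/4}.
\end{equation}
Write $|\xi|$ for the Hamming weight. Let $\mathcal E$ be the span of the characters $\chi_\xi$ of $\F_2^d$ with $|\xi|\notin\cW$. By Hoeffding's inequality, $\dim\mathcal E\le2me^{-\varepsilon^2d/2}$.

For $f\in\mathcal E$ and $1\le j\le d$, let $\overline w_f(j)$ be the average of $w_f(\xi)$ over $|\xi|=j$. Let $\mathcal S\subseteq\R^d$ be the convex cone generated by the vectors $\overline w_f$. It suffices to prove that the all-ones vector lies in $\mathcal S$.

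Indeed, suppose that $\sum_f\overline w_f$ is the all-ones vector, for a finite family in $\mathcal E$. Use as coordinates all functions obtained from this family by translating and permuting the variables. They belong to $\mathcal E$, and by~\eqref{eq:fourier} they define $m$ equidistant points. These points span a space of dimension at most $2me^{-\varepsilon^2d/2}$. As $d$ runs over the large even integers, this gives the required lower bound for all $n$.

We use two elementary facts.
\begin{enumerate}
\item[(F1)] Values in $[-1,1]$ prescribed on $s'\le2s$ consecutive integers in $[0,d]$ are interpolated by a polynomial of degree less than $s'$ that is bounded by $B$ on $[0,d]$. Indeed, Lagrange's formula gives the bound $(2d)^{s'-1}/(s'-1)!\le B$.
\item[(F2)] If $P$ is a polynomial of degree at most $s'$, then on a binary cube of dimension at most $d$ we have $P(|\xi|)=\sum_{|x|\le s'}c(x)\chi_x(\xi)$, with $|c(x)|\le\max_{[0,d]}|P|$.
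\end{enumerate}
Put $\vartheta:=6B^6m^{-(2-p)/4}$.

\begin{claim}\label{claim:subcube}
Let $I\subseteq[d]$ have size $s$, and let $\eta\in\F_2^I$. There is $f\in\mathcal E$ such that, for all $\xi\ne0$,
\[
\bigl|\,2^{2-p}m\,w_f(\xi)-2^s\mathbf 1[\xi_I=\eta]\,\bigr|\le\vartheta.
\]
\end{claim}

\begin{poc}
Let $d'=d-s$. On $\F_2^{d'}$, consider the bent function
\[
g(y)=(-1)^{\binom{|y|}2}=\operatorname{Re}\bigl((1-\ii)\,\ii^{|y|}\bigr).
\]
Since $d'$ is even,
\[
\sum_yg(y)\chi_\zeta(y)=\operatorname{Re}\bigl((1+\ii)^{d'-|\zeta|}(1-\ii)^{|\zeta|+1}\bigr)=\pm2^{d'/2},
\]
with a sign that depends only on $|\zeta|$.

The set $\cW'=\cW-\{0,\dots,s\}$ consists of $2s$ consecutive integers in $[0,d']$. By (F1) and (F2), there is a function $S$ on $\F_2^{d'}$ such that $\widehat S(\zeta)=\widehat g(\zeta)$ whenever $|\zeta|\in\cW'$. It is supported on at most $B$ points and satisfies $|S|\le B\sqrt m$. Define
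\[
f^0(x):=\chi_\eta(x_I)\,g(x_{I^c}),\qquad f(x):=\chi_\eta(x_I)\,(g-S)(x_{I^c}).
\]
If $\widehat f(\xi)\ne0$, then $\xi_I=\eta$ and $|\xi_{I^c}|\notin\cW'$, so $|\xi|\notin\cW$. Hence $f\in\mathcal E$.

The function $f^0$ takes the values $\pm1$, so for $\xi\neq0$,
\[
w_{f^0}(\xi)=2^{p-2}\,2^{-d'}\,\mathbf 1[\xi_I=\eta]\le B^2/m.
\]
By~\eqref{eq:psd} and the triangle inequality,
\[
\Bigl|\sqrt{w_f(\xi)}-\sqrt{w_{f^0}(\xi)}\Bigr|\le\E|f-f^0|^{p/2}\le2^{-d'}B\,(B\sqrt m)^{p/2}\le B^3m^{p/4-1}.
\]
Therefore $|w_f(\xi)-w_{f^0}(\xi)|\le3B^6m^{p/4-3/2}$. Multiplying by $2^{2-p}m\le2m$ proves the claim.
\end{poc}

\begin{claim}\label{claim:poly}
Let $P$ be a polynomial of degree at most $s$ with $|P|\le3B^2$ on $[0,d]$, and put $\lambda=1/(6B^3)$. Then some vector in $\mathcal S$ differs from $(1-\lambda P(j))_{j=1}^d$ by at most $2\vartheta$ in each entry.
\end{claim}

\begin{poc}
By (F2), the Fourier coefficients of $\lambda P(|\xi|)$ are supported on weights at most $s$, and their absolute values sum to at most $1/2$. So $1-\lambda P(|\xi|)$ is a nonnegative combination, with total weight at most $2$, of the constant $1$ and the functions $1\pm\chi_x(\xi)$ with $0<|x|\le s$.

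Choose a set $I$ of size $s$ containing the support of $x$. The function $1\pm\chi_x(\xi)$ is the average of $2^s\mathbf 1[\xi_I=\eta]$ over those $\eta$ with $\chi_x(\eta)=\pm1$. The constant $1$ is the average over all $\eta$. Apply Claim~\ref{claim:subcube} to each term, and average over $|\xi|=j$.
\end{poc}

Suppose that the all-ones vector is not in $\mathcal S$. Then there is $\omega\in\R^d$, nonnegative on $\mathcal S$, with $\sum_j|\omega_j|=1$ and $\sum_j\omega_j\le0$. Testing on the characters in $\mathcal E$ shows that $\omega_j\ge0$ for $j\notin\cW$.

By (F1), choose a polynomial $P_1$ of degree less than $s$, bounded by $B$ on $[0,d]$, with $P_1(j)=\operatorname{sgn}\omega_j$ on $\cW$. Set
\[
P_2(y):=\frac1{s!}\prod_{j\in\cW}(y-j),\qquad P:=P_1+(B+1)P_2.
\]
Since $s$ is even, $P_2\ge1$ at all integers outside $\cW$. Also $|P_2|\le d^s/s!\le B$ on $[0,d]$. Thus $|P|\le3B^2$ on $[0,d]$, we have $P(j)=\operatorname{sgn}\omega_j$ on $\cW$, and $P(j)\ge1$ at the other integers in $[1,d]$. It follows that $\sum_j\omega_jP(j)\ge1$.

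Claim~\ref{claim:poly} now gives
\[
0\le\sum_j\omega_j\bigl(1-\lambda P(j)\bigr)+2\vartheta\le-\lambda+2\vartheta.
\]
The right-hand side is negative by~\eqref{eq:eps}. This contradiction completes the proof. \qed

\section{Concluding remarks}

For $p\in[4k+2,4k+4]$, an $m$-point equilateral set in $L_p$ can have affine dimension $m^{1/(2k+1)+o(1)}$, and the exponent cannot be lowered. The sign lemma of Ge, Xu and Zhou is therefore an essentially optimal obstruction on these intervals. Our sets use many more coordinates than their affine dimension, so they give no new lower bound for $e(\ell_p^n)$ itself.

We have not determined the exponent on the complementary intervals. For $p=1$, our bounds are $n^{1+\delta}$ with a very small $\delta$, and $n^2$. The lower bound depends on how far from rigid a Hadamard matrix can be.

\begin{ques}
Let $p\ge1$ and $p\in(4k,4k+2)$. Does $\log E_p(n)/\log n$ converge, and if so, to what limit?
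\end{ques}

The loss $n^\varepsilon$ in Theorem~\ref{thm:main} comes from the $r$ extra rows that carry the rank-metric code. We do not know whether it is necessary.

\begin{ques}
Is $E_p(n)=\Theta_p(n^{2k+1})$ for all $p\in[4k+2,4k+4]$?
\end{ques}

\end{document}
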